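\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[The maximum principle for the trace dilation]
{The Maximum Principle for the Trace Dilation:\\
a Counterexample and a Short Proof of What Remains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Capogna and Raich on the equation $L_\infty u=0$ asserts that
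the trace dilation of a $C^2$ solution obeys a maximum principle, and that a strict
boundary maximum is controlled by the dilation of the boundary values. We show that
the first assertion is false, by constructing real analytic counterexamples in every
odd dimension $n\ge5$. We give a short proof of the second assertion, with equality
in place of the inequality. The same argument proves a corrected maximum principle
in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be open and let $u:\Om\to\R^n$ be an orientation preserving
$C^1$ diffeomorphism onto its image. Its deviation from conformality is measured by
the \emph{trace dilation}
\[
\K_u=\frac{|du|}{(\det du)^{1/n}},\qquad \K(u,\bar D)=\sup_{\bar D}\K_u ,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. One has $\K_u\ge\sqrt n$, with equality
exactly where $du$ is conformal, and $u$ is quasiconformal when $\K_u$ is bounded.

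The problem of minimizing a dilation in a class of mappings goes back to Gr\"otzsch
and Teichm\"uller; see Ahlfors \cite{Ahlfors}. Maximum principles for extremal
mappings were obtained by Hamilton \cite{Hamilton} in two dimensions and by Asadchii
\cite{Asadchii} in space. Capogna and Raich \cite{CR} brought to this subject the
methods of Aronsson \cite{Aronsson} for Lipschitz extensions. Set
\[
g=\frac{du\,du^T}{(\det du)^{2/n}},\qquad \tg=\frac{du^Tdu}{(\det du)^{2/n}},
\]
and let $S(\phi)=\phi-\frac1n(\tr\phi)I$ be the Ahlfors operator on symmetric
matrices. The operator $L_\infty u$ of \cite{CR} is a positive multiple of
$S(g)\,du^{-1,T}\nabla\K_u$, and
\begin{equation}\label{eq:pde}
L_\infty u=0\quad\Longleftrightarrow\quad S(\tg)\nabla\K_u=0 .
\end{equation}
Throughout, a \emph{solution} is an orientation preserving diffeomorphism
$u\in C^2(\Om,\R^n)$ satisfying \eqref{eq:pde}, and $D$ is a bounded domain with
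$\bar D\subset\Om$. We put
\[
c_n=\sqrt n\,(n-1)^{-\frac{n-1}{2n}} .
\]

The main theorem of \cite{CR}, Theorem 1.1 there,\footnote{All references to
\cite{CR} are to the arXiv version.} makes two assertions about solutions
$u\in C^2(\bar\Om,\R^n)$.
\begin{enumerate}
\item[(I)] For every $D$ one has $\K(u,\bar D)\le\sup_{\p D}\K_u$.
\item[(II)] If $n\ge3$ and $\K_u(z)<\sup_{\p D}\K_u$ for all $z\in D$, then
\[
\K(u,\bar D)=\sup_{\p D}\K_u\le c_n\sup_{\p D}\K_{u,\p D}^{\frac{n-1}n}.
\]
\end{enumerate}
Here $\K_{u,\p D}$ is the dilation of $u|_{\p D}$ (Definition \ref{dfn:trace}), which
is defined when $\p D$ is of class $C^1$.

Our aim was a simpler proof of this theorem. No proof at full strength is possible,
because (I) is false.

\begin{thrm}\label{thm:counter}
Let $n\ge5$ be odd. There are bounded domains $D,\Om\subset\R^n$ with real analytic
boundaries and $\bar D\subset\Om$, and a solution $u$, real analytic on a
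neighborhood of $\bar\Om$, such that
\[
\K(u,\bar D)>\sup_{\p D}\K_u .
\]
\end{thrm}

The next theorem contains (II) in a sharper form, together with a corrected version
of (I). We write $\osc_{\bar D}\tg=\max_{x,y\in\bar D}\|\tg(x)-\tg(y)\|$, in the
operator norm.

\begin{thrm}\label{thm:main}
Let $n\ge2$ and let $u$ be a solution.
\begin{enumerate}
\item[(a)] Assertion {\rm(I)} holds on $D$ if there is $\psi\in C^1(\Om)$ such that
$S(\tg)\nabla\psi\ne0$ at every maximum point of $\K_u$ on $\bar D$. It always holds
if $n=2$. In every dimension, and with no additional hypothesis,
\begin{equation}\label{eq:osc}
\K(u,\bar D)\le\max\Big\{\sup_{\p D}\K_u,\ \sqrt{n\,(1+\osc_{\bar D}\tg)}\Big\}.
\end{equation}
\item[(b)] If $n\ge3$, $\p D$ is of class $C^1$, and $\K_u(z)<\sup_{\p D}\K_u$ for all
$z\in D$, then
\[
\K(u,\bar D)=\sup_{\p D}\K_u=c_n\sup_{\p D}\K_{u,\p D}^{\frac{n-1}n}.
\]
\end{enumerate}
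\end{thrm}

For example, (I) holds if some fixed unit vector $e$ satisfies
$|du\,e|^2\ne|du|^2/n$ throughout $\bar D$: take $\psi(x)=\langle e,x\rangle$. By
\eqref{eq:osc}, it also holds on all subdomains of a small neighborhood of any point
at which $u$ is not conformal.

The equality in (b) improves the quasi-minimality of \cite[Remark 1.5]{CR} to
minimality.

\begin{cor}\label{cor:min}
Under the hypotheses of Theorem \ref{thm:main}{\rm(b)},
$\K(u,\bar D)\le\K(v,\bar D)$ for every $v\in C^1(\bar D,\R^n)$ with $\det dv>0$ on
$\bar D$ and $v=u$ on $\p D$.
\end{cor}

The converse result \cite[Theorem 1.3]{CR} is unaffected by the counterexample. We
include a proof, with $c_n$ in place of the smaller constant $n^{-1/(2n)}$ used there.

\begin{thrm}\label{thm:converse}
Let $u\in C^2(\Om,\R^n)$ be an orientation preserving diffeomorphism. Suppose that on
every ball $B$ with $\bar B\subset\Om$ one of the following holds:
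\begin{enumerate}
\item[(i)] $\K(u,\bar B)\le\K(v,\bar B)$ for all orientation preserving
diffeomorphisms $v\in C^2(\bar B,\R^n)$ with $v=u$ on $\p B$;
\item[(ii)] $n\ge3$ and $\K(u,\bar B)\le c_n\sup_{\p B}\K_{u,\p B}^{(n-1)/n}$.
\end{enumerate}
Then $L_\infty u=0$ in $\Om$.
\end{thrm}

\begin{rmrk}
We do not decide whether (I) holds unconditionally when $n=3$ or when $n\ge4$ is even.
The argument of \cite{CR} cannot settle these cases. It claims that every
nonconformal point is joined to the boundary by flow lines, and this fails for every
$n\ge3$, as does the minimum principle deduced from it in \cite[Corollary 1.2]{CR}.
See Proposition \ref{prop:min} and Remark \ref{rmrk:gap}.
\end{rmrk}

The closest later work is by Katzourakis \cite{K}, who showed among other things
that $\K_u$ is locally constant for planar solutions, and by Ayanbayev and
Katzourakis \cite[Proposition 6]{AK}. The latter prove a maximum principle for
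general Hamiltonians under a rank condition and a sign condition. The sign condition
fails for the dilation, because $S(g)$ is traceless. The maximum principle of Carano,
Katzourakis and Moser \cite{CKM} concerns absolute minimizers of strictly radially
increasing Hamiltonians, whereas the dilation is homogeneous of degree zero. We make
no claim that our examples are extremal, so they have no bearing on \cite{Asadchii}.

Both parts of Theorem \ref{thm:main} come from one multiplier rule, Lemma
\ref{lem:multiplier}. It uses the observation of \cite{CR}, modeled on
\cite{Aronsson}, that $\K_u$ is constant along flow lines of $S(\tg)$. We
differentiate along a single flow line at a single point, as in the tangency
condition for invariant sets (compare \cite{Bony}). This removes the need to
concatenate flow lines or to bound their speed, and it makes (II) independent of (I).
The variation used for Theorem \ref{thm:converse} is the one in \cite[Theorem 4]{AK}.
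The counterexample is found by an equivariant reduction to an ODE, in the manner of
Smith's harmonic joins \cite{Smith}; such reductions were applied to
$\infty$-harmonic maps in \cite{OTW}. None of these results is used in the proofs.

\section{Preliminaries}

The matrix $\tg$ is symmetric and positive definite, with $\det\tg=1$ and
$\tr\tg=\K_u^2$. Hence $S(\tg)=0$ exactly where $\K_u=\sqrt n$. For a vector $\nu$,
\begin{equation}\label{eq:kernel}
S(\tg)\nu=0\quad\Longleftrightarrow\quad du^Tdu\,\nu=\tfrac1n|du|^2\,\nu .
\end{equation}
Set
\[
A=\frac{du-\frac1n|du|^2du^{-1,T}}{(\det du)^{2/n}}
 =S(g)\,du^{-1,T}=du^{-1,T}S(\tg).
\]
The last equality gives \eqref{eq:pde}. Differentiating $\log\K$ shows that, for a
$C^1$ map $\chi$,
\begin{equation}\label{eq:variation}
\K_{u+t\chi}=\K_u+t\,\K_u^{-1}A_{ij}\,\p_j\chi^i+O(t^2),
\end{equation}
uniformly on compact sets.

\section{Maximum points of the dilation and the equation $L_\infty u=0$}

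The following lemma applies to every level of $\K_u$, critical or not.

\begin{lemma}\label{lem:multiplier}
Let $u$ be a solution and let $\psi$ be $C^1$ near $x\in\Om$. If the restriction of
$\psi$ to the level set $\{\K_u=\K_u(x)\}$ has a local maximum at $x$, then
$S(\tg(x))\nabla\psi(x)=0$.
\end{lemma}

\begin{proof}
Let $\xi=S(\tg(x))\nabla\psi(x)$. Since $\tg$ is $C^1$, there is a curve, defined for
small $|t|$, with $\dot\gamma=S(\tg(\gamma))\xi$ and $\gamma(0)=x$. As $S(\tg)$ is
symmetric,
\[
(\K_u\circ\gamma)'=\langle\xi,S(\tg)\nabla\K_u\rangle=0 .
\]
So $\gamma$ lies in the level set, and therefore
$0=(\psi\circ\gamma)'(0)=|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
Let $\kappa=\K(u,\bar D)$ and $E=\{x\in\bar D:\K_u(x)=\kappa\}$, and suppose that
(I) fails on $D$. Then $E$ is a compact subset of the open set $D$. Any
$\psi\in C^1(\Om)$ attains its maximum over $E$, and the maximum point is a local
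maximum on the level set $\{\K_u=\kappa\}$. By Lemma \ref{lem:multiplier},
\begin{equation}\label{eq:zero}
\text{for every }\psi\in C^1(\Om)\text{ the field }S(\tg)\nabla\psi
\text{ vanishes somewhere on }E .
\end{equation}
This proves the first claim.

Since $\kappa>\sup_{\p D}\K_u\ge\sqrt n$, we have $S(\tg)\neq0$ on $E$. A nonzero
symmetric traceless $2\times2$ matrix is invertible, so for $n=2$ the choice
$\psi=x_1$ contradicts \eqref{eq:zero}.

For general $n$, fix $x\in E$. As $\det\tg(x)=1$, there is a unit vector $e$ with
$\langle\tg(x)e,e\rangle\le1$. Applying \eqref{eq:zero} to
$\psi=\langle e,\cdot\rangle$ gives $y\in E$ with $\tg(y)e=(\kappa^2/n)e$. Hence
$\kappa^2/n\le1+\osc_{\bar D}\tg$, which proves \eqref{eq:osc}.
\end{proof}

\begin{prop}\label{prop:competitor}
Let $u\in C^2(\Om,\R^n)$ be an orientation preserving diffeomorphism with
$L_\infty u(x_0)\ne0$. Then condition {\rm(i)} of Theorem \ref{thm:converse} fails on
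all small balls centered at $x_0$.
\end{prop}

\begin{proof}
Let $\xi=A(x_0)\nabla\K_u(x_0)\ne0$, and take $B=B(x_0,\delta)$ so small that
$\langle A\nabla\K_u,\xi\rangle>0$ on $\bar B$. Then $\nabla\K_u\ne0$ on $\bar B$.
So the set $E$ of maximum points of $\K_u$ on $\bar B$ lies in $\p B$, and
$\nabla\K_u(x)$ is a positive multiple of $x-x_0$ for $x\in E$. Put
\[
v_t=u+\tfrac t2\big(\delta^2-|x-x_0|^2\big)\xi .
\]
This map agrees with $u$ on $\p B$. For small $t$ it is an orientation preserving
diffeomorphism of $\bar B$ onto its image, since embeddings of $\bar B$ form a
$C^1$-open set. By \eqref{eq:variation},
\[
\K_{v_t}=\K_u-t\,\K_u^{-1}\langle A(x-x_0),\xi\rangle+O(t^2).
\]
The coefficient of $t$ is at most $-c<0$ on an open neighborhood $U$ of the compact
set $E$, while $\K_u\le\K(u,\bar B)-c'$ on $\bar B\setminus U$ for some $c'>0$. Hence
$\K(v_t,\bar B)<\K(u,\bar B)$ for small $t>0$.
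\end{proof}

\section{Dilation of the boundary values}

In this section $n\ge3$, and $M$ is a $C^1$ hypersurface with unit normal $\nu$.

\begin{dfn}\label{dfn:trace}
Let $d^Mu$ be the restriction of $du$ to $T_xM$, regarded as a map onto its image,
and let $J^Mu>0$ be its Jacobian. The \emph{tangential dilation} of $u$ is\footnote{In
\cite[Definition 6.1]{CR} the entries of $d^Mu$ are printed with a square. The proofs
there use the entries without the square, as we do.}
\[
\K_{u,M}=\frac{|d^Mu|}{(J^Mu)^{1/(n-1)}} .
\]
It depends only on $u|_M$.
\end{dfn}

\begin{lemma}\label{lem:trace}
If $u$ is $C^1$ and $\det du>0$, then $\K_u\ge c_n\K_{u,M}^{(n-1)/n}$ on $M$. Equality
holds exactly where $S(\tg)\nu=0$.
\end{lemma}

\begin{proof}
Let $a=|d^Mu|$, and let $b$ be the length of the component of $du\,\nu$ orthogonal to
$du(T_xM)$. Then $\det du=b\,J^Mu$. By the arithmetic--geometric mean inequality,
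\[
|du|^2=|du\,\nu|^2+a^2\ \ge\ b^2+(n-1)\frac{a^2}{n-1}
\ \ge\ n\,b^{2/n}\Big(\frac{a^2}{n-1}\Big)^{\frac{n-1}n}.
\]
Dividing by $(b\,J^Mu)^{2/n}$ gives the inequality. Equality in the first step means
that $du\,\nu\perp du(T_xM)$, that is, $du^Tdu\,\nu=b^2\nu$. Equality in the second
then means that $b^2=|du|^2/n$. Now apply \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
Let $\kappa=\sup_{\p D}\K_u$. By hypothesis, $\K(u,\bar D)=\kappa$ and the level set
$\{\K_u=\kappa\}$ does not meet $D$. Choose $x\in\p D$ with $\K_u(x)=\kappa$. Near
$x$, take a $C^1$ function $\psi$ with $\psi(x)=0$, $\nabla\psi(x)=\pm\nu$ and
$\{\psi>0\}\subset D$. Then $\psi\le\psi(x)$ on the level set near $x$, so
$S(\tg(x))\nu=0$ by Lemma \ref{lem:multiplier}. Lemma \ref{lem:trace} now gives
\[
c_n\K_{u,\p D}^{\frac{n-1}n}\le\K_u\le\kappa\quad\text{on }\p D,
\]
with equality throughout at $x$.
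\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min} and Theorem \ref{thm:converse}]
If $v=u$ on $\p D$, then Lemma \ref{lem:trace} applied to $v$ gives
\[
c_n\sup_{\p D}\K_{u,\p D}^{\frac{n-1}n}
=c_n\sup_{\p D}\K_{v,\p D}^{\frac{n-1}n}\le\K(v,\bar D).
\]
With Theorem \ref{thm:main}(b), this proves the corollary. It also shows that (ii)
implies (i) in Theorem \ref{thm:converse}, which therefore follows from Proposition
\ref{prop:competitor}.
\end{proof}

\section{Solutions whose dilation has an interior extremum}

Let $n\ge3$ and $k=n-2$. Write the points of $\R^n=\R^{k+1}\times\R$ off the last
axis as $(\rho\,\omega,t)$, with $\rho>0$ and $\omega\in S^k$. The Euclidean metric is
\[
\rho^2\Big(d\omega^2+\frac{d\rho^2+dt^2}{\rho^2}\Big).
\]
Let $(r,\theta)$, $r>0$, be geodesic polar coordinates about the point $(1,0)$ of the
hyperbolic half-plane $\{(\rho,t):\rho>0\}$. In the coordinates $(\omega,r,\theta)$
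the Euclidean metric is $\rho^2g_0$, where
\[
g_0=d\omega^2+dr^2+\sinh^2r\,d\theta^2 .
\]
For $0<r_0<r_1$ the shell $\{r_0<r<r_1\}$ is a bounded domain in $\R^n$ with real
analytic boundary. It is diffeomorphic to $S^k\times(r_0,r_1)\times S^1$.

Fix an integer $N\ge0$. If $N>0$, assume that $n$ is odd and identify $\R^{k+1}$ with
$\mathbb C^{(k+1)/2}$, so that $e^{iN\theta}$ acts on $S^k$ by rotations. Let $R(r)>0$
solve
\begin{equation}\label{eq:ode}
R'=-\mu,\qquad\text{where }\mu>0\text{ and }\quad
(k+1)\mu^2=k+\frac{N^2+\sinh^2R}{\sinh^2r},
\end{equation}
on an open interval $I\subset(0,\infty)$. Define
\begin{equation}\label{eq:map}
u(\omega,r,\theta)=\big(e^{iN\theta}\omega,\ R(r),\ -\theta\big).
\end{equation}

\begin{lemma}\label{lem:family}
The map \eqref{eq:map} is a real analytic solution on $\{r\in I\}$, and
$S(\tg)\p_r=0$. Its dilation is given by
\[
\K_u^n=n^{n/2}h(r),\qquad h=\mu^{k+1}\frac{\sinh r}{\sinh R},
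\]
and
\begin{equation}\label{eq:logder}
\frac{h'}h=\mu\coth R-k\Big(1-\frac1{\mu^2}\Big)\coth r
-\frac{\sinh R\cosh R}{\mu\sinh^2r}.
\end{equation}
\end{lemma}

\begin{proof}
The map is well defined because $N$ is an integer, and analytic because
\eqref{eq:ode} is. It is injective, since the image point determines $\theta$, then
$\omega$, and also $r$, as $R$ is strictly decreasing.

Let $f_1,\dots,f_k$ be an orthonormal basis of $T_\omega S^k$. The frames
\[
\Big(f_1,\dots,f_k,\ \frac{\p_\theta}{\sinh r},\ \p_r\Big)\qquad\text{and}\qquad
\Big(e^{iN\theta}f_1,\dots,e^{iN\theta}f_k,\ \frac{\p_\theta}{\sinh R},\ \p_r\Big),
\]
at a point and at its image, are $g_0$-orthonormal and have the same orientation. In
these frames the differential of $u$ is
\begin{equation}\label{eq:matrix}
q=\begin{pmatrix} I_k&w&0\\[2pt] 0&-\dfrac{\sinh R}{\sinh r}&0\\[8pt] 0&0&-\mu
\end{pmatrix},\qquad |w|=\frac N{\sinh r}.
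\end{equation}
Rescaling the frames to be Euclidean orthonormal multiplies $q$ by a positive number.
This changes neither $\K_u$ nor $\tg$. From \eqref{eq:matrix} and \eqref{eq:ode},
\[
\det q=\mu\,\frac{\sinh R}{\sinh r}>0,\qquad
|q|^2=k+\frac{N^2+\sinh^2R}{\sinh^2r}+\mu^2=n\mu^2 .
\]
So $u$ is an orientation preserving diffeomorphism and $\K_u^n=n^{n/2}h(r)$. Moreover
\[
q^Tq\,\p_r=\mu^2\p_r=\tfrac1n|q|^2\p_r,
\]
which is $S(\tg)\p_r=0$ by \eqref{eq:kernel}. Since $\K_u$ depends only on $r$, its
gradient is parallel to $\p_r$. Hence \eqref{eq:pde} holds.

Finally, differentiating the formula for $\mu^2$ in \eqref{eq:ode} gives
\begin{equation}\label{eq:muprime}
(k+1)\frac{\mu'}\mu=-\Big(k+1-\frac k{\mu^2}\Big)\coth r
-\frac{\sinh R\cosh R}{\mu\sinh^2r}.
\end{equation}
Substituting this into $h'/h=(k+1)\mu'/\mu+\coth r+\mu\coth R$ yields
\eqref{eq:logder}.
\end{proof}

To obtain an interior maximum we take $N$ large.

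\begin{proof}[Proof of Theorem \ref{thm:counter}]
Here $k\ge3$. Define $\mu_\infty(s)>0$ by
\[
(k+1)\mu_\infty^2=k+e^{-2s},\qquad s\in\R .
\]
This function decreases from $+\infty$ to a limit less than $1$. So there are
$s_0<s_1$ with $\mu_\infty(s_0)=k$ and $\mu_\infty(s_1)=2$. On the interval
$J=[s_0-1,s_1+1]$ put
\[
R_\infty(s)=2+\int_s^{s_1+1}\mu_\infty(\sigma)\,d\sigma\ \ge\ 2 .
\]

Substitute $r=s+\log(2N)$ in \eqref{eq:ode} and let $N\to\infty$. Then
$N^{-1}\sinh r\to e^s$ uniformly on $J$. Hence the right side of the differential
equation converges to $-\mu_\infty(s)$, uniformly for $s\in J$ and $R$ in bounded sets.
For large $N$, the solution with $R=2$ at $s=s_1+1$ therefore exists and is positive
on a neighborhood of $J$, and $(R,\mu)\to(R_\infty,\mu_\infty)$ uniformly on $J$.
Since $\coth r\to1$ and $\sinh r\to\infty$, formula \eqref{eq:logder} gives
\[
\frac{h'}h\ \longrightarrow\ G(s):=\mu_\infty\coth R_\infty-k+\frac k{\mu_\infty^2}.
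\]
Now $1<\coth R_\infty\le\coth2<9/8$, so
\[
G(s_0)>k-k+\frac1k>0,\qquad G(s_1)<\frac94-\frac{3k}4\le0 .
\]

Fix $N$ so large that $h'>0$ at $s_0$ and $h'<0$ at $s_1$. Then the maximum of $h$
over $[s_0,s_1]$ is strictly larger than its values at both endpoints. By Lemma
\ref{lem:family}, the map \eqref{eq:map} and the shells
\[
D=\{s_0<s<s_1\},\qquad \Om=\{s_0-1<s<s_1+1\}
\]
have the required properties.
\end{proof}

The case $N=0$ is available in every dimension $n\ge3$, and it disproves
\cite[Corollary 1.2]{CR} in these dimensions.

\begin{prop}\label{prop:min}
For every $n\ge3$ there are a bounded domain $\Om$ and a solution, real analytic near
$\bar\Om$, such that $\K_u$ equals a constant greater than $\sqrt n$ on $\p\Om$,
while $\min_\Om\K_u=\sqrt n$.
\end{prop}

\begin{proof}
Take $N=0$ and solve \eqref{eq:ode} with $R(1)=1$. Then $\mu(1)=1$ and $h(1)=1$, so
$\K_u=\sqrt n$ on $\{r=1\}$. By \eqref{eq:muprime}, $\mu'(1)<0$. For $r\ne1$ close
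to $1$, the diagonal matrix \eqref{eq:matrix} thus has the distinct singular values
$1$ and $\mu$, so $\K_u>\sqrt n$. By continuity there are $r_0<1<r_1$ with
$h(r_0)=h(r_1)>1$. Let $\Om=\{r_0<r<r_1\}$.
\end{proof}

\begin{rmrk}\label{rmrk:gap}
The error in \cite{CR} is in the proof of Proposition 5.6. Along a flow line $\gamma$
of the $l$-th row of $A$ one has
\[
u^i(\gamma(t))-u^i(\gamma(0))=\int_0^tS(g)_{li}(\gamma(s))\,ds .
\]
From a lower bound on $\max_i|S(g)_{li}|$ it is concluded there that $u\circ\gamma$
grows linearly, so that $\gamma$ must reach $\p D$. But the integrand is a vector
whose direction can turn, and a lower bound on its length does not bound the integral
from below. For the maps \eqref{eq:map} we have $A\,\p_r=0$, so all rows of $A$ are
tangent to the compact hypersurfaces $\{r=\mathrm{const}\}$. Every concatenation of
flow lines stays on one of these hypersurfaces for all time.
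\end{rmrk}

\end{document}
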